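\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\journal{arXiv}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfr}{{\bf R}}
\newcommand{\Sop}{SO(p)}
\newcommand{\sympp}{{\rm Sym}^+(p)}
\newcommand{\Dpp}{{\rm Diag}^+(p)}
\newcommand{\Ip}{{\cal I}_p^+}
\newcommand{\Cut}{{\cal C}}
\newcommand{\dgr}{d_{Gr}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1}: }
\newcommand{\qedns}{\hfill\rule{7pt}{7pt}\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Type II non-uniqueness in the scaling-rotation geometry:
a short proof and the sharp dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

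\begin{abstract}
Groisser, Jung and Schwartzman (2017) asked whether two minimal smooth
scaling-rotation curves in $\sympp$ can come from the same pair of
eigen-decompositions. They found that this ``Type II non-uniqueness'' is
impossible for $p\leq 4$ and occurs for $p\geq 11$. We give a short,
self-contained proof of their theorem. The first half follows from the average
of one determinant, and the second from the trace of one matrix. By a separate
argument we then settle the remaining dimensions: Type II non-uniqueness occurs
if and only if $p\geq 10$. The associated question about coordinate planes in
Grassmannians has the same threshold.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the scaling-rotation geometry
\cite{Schwartzman2006,JSG2015} of $\sympp$, the space of $p\times p$ symmetric
positive-definite matrices, $p\geq 2$. Write $\Dpp$ for the diagonal matrices
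in $\sympp$, and define
\[
M(p)=\Sop\times\Dpp,\qquad F:M(p)\to\sympp,\qquad F(U,D)=UDU^T.
\]
The fiber $F^{-1}(X)$ consists of the eigen-decompositions of $X$. We give
$M(p)$ the product Riemannian metric with distance function
\begin{equation}\label{dM}
d_M\big((U,D),(V,\Lambda)\big)^2=k\,d(U,V)^2+\|\log(D^{-1}\Lambda)\|_F^2 ,
\end{equation}
where $k>0$ is fixed and $d$ is the bi-invariant distance on $\Sop$ recalled in
Section \ref{sec:prelim}. Two points of $M(p)$ form a {\em minimal pair} if they
realize the distance between their fibers. The image under $F$ of a minimal
geodesic joining them is a {\em minimal smooth scaling-rotation (MSSR) curve}.
{\em Type II non-uniqueness} occurs when one minimal pair gives rise to two
different MSSR curves.

The main uniqueness theorem of Groisser, Jung and Schwartzman \cite{GJS} says
that this never happens for $p\leq 4$, and does happen for every $p\geq 11$.
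Its substance is a statement about $\Sop$: whether a rotation in the cut-locus
of the identity can always be brought closer to the identity by changing the
signs of some of its columns. The proof, in Sections 4--7 of \cite{GJS}, begins
with an eight-part lemma on the block structure of involutions. It derives a
half-angle relation and transfers the problem to a Grassmannian. It then uses
an averaging argument with an analysis of equality cases for $p\leq 4$, and two
families of examples, treated case by case, for $p\geq 11$. We know of no other
proof in the literature. The dimensions $5\leq p\leq 10$ are left open in
\cite{GJS}.

In Section \ref{sec:short} we prove the theorem using only the normal form of a
rotation. For $p\leq 4$, averaging $\det(Q+S)$ over sign-change matrices $S$
shows that {\em every} rotation $Q$ is at distance less than $\pi$ from one of
them, whereas the cut-locus is at distance $\pi$ from the identity. For
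$p\geq 11$ we use an involution with constant diagonal. The trace of its
product with $S$ does not depend on which two signs $S$ changes, so there are
no cases to compare. Neither half needs principal angles or Grassmannians.

Sections \ref{sec:sharp} and \ref{sec:sharpproofs} are not needed for this
proof. In them we show that the exact threshold is $p=10$, both for Type II
non-uniqueness and for the Grassmannian question of \cite{GJS}. We also recover
the half-angle relation in a few lines. We do not revisit the other topics of
\cite{GJS}, such as the structure of general fibers.

Several ingredients are borrowed. From \cite{GJS} we take the notion of
sign-change reducibility, the use of widely separated eigenvalues in
Proposition \ref{transfer}, and the observation that changing four or more
signs cannot help an involution of level $2$. Choosing signs to make
$\det(I+QS)$ nonzero or large, in particular by summing over all signs, is a
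known device in work on the Cayley transform; see
\cite{LO,Kahan,ODorney,MT}. Our involution comes from the regular polygon, a
standard equal-norm tight frame \cite{BF}; for even $p$, Example 7.1 of
\cite{GJS} also has constant diagonal. The half-angle relation is a consequence
of Jordan's description of two subspaces \cite{Jordan}. In Section
\ref{sec:sharpproofs} we select a submatrix by maximal volume, as in
\cite{GTZ}, and by volume-weighted averaging, as in \cite{DRVW}. The trace
argument in Lemma \ref{select} is similar in spirit to one of Sengupta and
Pautov \cite{SP}, who bound the {\em largest} principal angle between a
$2$-plane and a suitable coordinate plane.

\section{Notational preliminaries}\label{sec:prelim}

We measure tangent vectors to $\Sop$ by the inner product
$\langle A,B\rangle=\frac12\tr(A^TB)$, with norm $|A|$, and write $d$ for the
resulting bi-invariant distance. The following facts are standard.

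Each $Q\in\Sop$ is orthogonally conjugate to a block-diagonal matrix made of
planar rotations through angles
$\theta_1,\dots,\theta_{\lfloor p/2\rfloor}\in[0,\pi]$, with an extra entry $1$
if $p$ is odd. We call the $\theta_j$ the {\em angles} of $Q$. The geodesics
from $I$ are the curves $e^{tA}$ with $A$ antisymmetric. If the nonzero
eigenvalues of $A$ are $\pm i\alpha_j$, then $|A|^2=\sum\alpha_j^2$, and the
segment $0\leq t\leq 1$ is minimal exactly when all $|\alpha_j|\leq\pi$. In
that case we call $A$ a {\em minimal logarithm} of $e^A$. Thus
\begin{equation}\label{dist}
d(Q,I)^2=\sum_j\theta_j^2 .
\end{equation}
If no angle of $Q$ is $\pi$, its minimal logarithm is the principal logarithm,
and so is unique. Otherwise, reversing a block of angle $\pi$ produces a second
one. The cut-locus of $I$ is therefore
\[
\Cut=\{Q\in\Sop:\ -1\mbox{ is an eigenvalue of }Q\},
\]
and by \eqref{dist},
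\begin{equation}\label{cut}
d(Q,I)\geq\pi\qquad\mbox{for all }Q\in\Cut .
\end{equation}

For a subspace $W\subset\bfr^p$, let $P_W$ be the orthogonal projection onto
$W$, and put $R_W=I-2P_W$. The involutions in $\Sop$ are the matrices $R_W$
with $m=\dim W$ even and positive. We call $m$ the {\em level} of $R_W$; by
\eqref{dist}, $d(R_W,I)^2=m\pi^2/2$. For $J\subset\{1,\dots,p\}$, let $\bfr^J$
be the corresponding coordinate subspace, and put $S_J=R_{\bfr^J}$. The $S_J$
are the {\em sign-change matrices}, the diagonal matrices with diagonal entries
$\pm1$. Those with $|J|$ even form a subgroup $\Ip\subset\Sop$.

Following \cite{GJS}, a pair $(U,V)$ in $\Sop$ is {\em geodesically antipodal}
if $V^{-1}U\in\Cut$, and {\em sign-change reducible} if $d(US,V)<d(U,V)$ for
some $S\in\Ip$. By bi-invariance, the second condition says that $Q=V^{-1}U$
satisfies
\[
d(QS,I)=d(Q,S)<d(Q,I)\qquad\mbox{for some }S\in\Ip .
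\]
We call such a $Q$ {\em reducible}.

\begin{remark}\rm
In \cite[Section 3.1]{GJS} the cut-locus is identified with the set of
involutions. The two sets agree for $p\leq3$, but $\Cut$ is larger for
$p\geq4$: it contains the rotation with nonzero angles $\pi$ and $\pi/2$. Our
results hold under either reading, since we prove reducibility on all of
$\Cut$, and our non-reducible examples are involutions.
\end{remark}

\section{Sign-change reducibility and Type II non-uniqueness}\label{sec:short}

\subsection{Reducibility for $p\leq4$ and $p\geq11$}

\begin{thm}[{cf.\ \cite[Proposition 3.18]{GJS}}]\label{main}
(a) If $p\leq4$, every $Q\in\Cut$ is reducible; that is, all geodesically
antipodal pairs are sign-change reducible.
(b) If $p\geq11$, some involution $R\in\Sop$ is not reducible; that is, the
geodesically antipodal pair $(R,I)$ is not sign-change reducible.
\end{thm}

\pf (a) Let $Q\in\Sop$. The function $\det(Q+{\rm diag}(s_1,\dots,s_p))$ is
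affine in each $s_i$, so the mean of $\det(Q+S)$ over all $2^p$ sign-change
matrices is $\det Q=1$. The terms with $\det S=-1$ vanish, as we see by taking
determinants in $Q+S=S(Q+S)^TQ$. Hence $\det(Q+S)\geq2$ for some $S\in\Ip$.
Let $\theta_j$ be the angles of $QS$. Since $\cos x\leq e^{-x^2/2}$ on
$[0,\pi/2]$,
\[
2\leq\det(QS+I)=2^p\prod_j\cos^2\frac{\theta_j}{2}\leq 2^p\,e^{-d(QS,I)^2/4}.
\]
For $p\leq4$ this gives $d(QS,I)^2\leq12\log2<9<\pi^2$. By \eqref{cut}, every
$Q\in\Cut$ is reducible.

\smallskip
(b) Let $W$ be the plane spanned by the orthonormal vectors
\[
\sqrt{2/p}\,\big(\cos(2\pi j/p)\big)_{j=1}^p,\qquad
\sqrt{2/p}\,\big(\sin(2\pi j/p)\big)_{j=1}^p ,
\]
and let $R=R_W$. All diagonal entries of $P_W$ equal $2/p$, and $d(R,I)=\pi$.
Suppose that $d(RS_J,I)<\pi$ with $|J|$ even; then $J\neq\emptyset$. The matrix
$RS_J$ acts as $-1$ on $\bfr^J\cap W^\perp$, so this subspace is zero by
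\eqref{cut}. Hence $|J|=2$. Now $RS_J$ fixes $(W+\bfr^J)^\perp$ pointwise, so
all its angles vanish except possibly two, $\theta_1$ and $\theta_2$. Computing
its trace in two ways,
\[
p-4+2\cos\theta_1+2\cos\theta_2
=\tr\big((I-2P_W)(I-2P_{\bfr^J})\big)=p-8+\frac{16}{p}.
\]
The function $u\mapsto\cos\sqrt u$ is decreasing and convex on $[0,\pi^2]$,
because $\sin x/x$ is positive and decreasing on $(0,\pi)$. As
$\theta_1^2+\theta_2^2<\pi^2$, we obtain
\[
\frac4p-1=\frac{\cos\theta_1+\cos\theta_2}{2}
\geq\cos\sqrt{\frac{\theta_1^2+\theta_2^2}{2}}>\cos\frac{\pi}{\sqrt2}>-0.61 .
\]
This is false for $p\geq11$, since $\frac4{11}-1<-0.63$. \qedns

\subsection{Consequences for MSSR curves}

\begin{prop}\label{transfer}
(a) If every $Q\in\Cut$ is reducible, then every minimal pair in $M(p)$ has
geodesically non-antipodal rotation parts, and is joined by a unique minimal
geodesic.
(b) If some $Q\in\Cut$ is not reducible, then there is a minimal pair
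$((I,D),(Q,D))$, where $D$ has distinct eigenvalues, that gives rise to two
different MSSR curves.
\end{prop}

\pf (a) Let $((U,D),(V,\Lambda))$ be minimal. Since $F(US,D)=F(U,D)$ for all
$S\in\Ip$, the rotation $V^{-1}U$ is not reducible, and hence is not in $\Cut$.
So there is only one minimal geodesic from $U$ to $V$. The same is true from
$D$ to $\Lambda$, because $\Dpp$ is Euclidean in logarithmic coordinates.

(b) Choose $D\in\Dpp$ such that the logarithms of its diagonal entries differ
pairwise by more than $\sqrt k\,d(Q,I)$, which is the distance from $(I,D)$ to
$(Q,D)$. Take any $(U,D')\in F^{-1}(D)$ and $(V,D'')\in F^{-1}(QDQ^T)$. Both
$D'$ and $D''$ are rearrangements of $D$. If $D'\neq D''$, the two points are
more than $\sqrt k\,d(Q,I)$ apart by \eqref{dM}. If $D'=D''$, then $S=Q^TVU^T$
commutes with $D$, so $S\in\Ip$ and $d(U,V)=d(QS,I)\geq d(Q,I)$. Thus
$((I,D),(Q,D))$ is minimal.

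Let $A_1\neq A_2$ be minimal logarithms of $Q$. The corresponding MSSR curves
$e^{tA_i}De^{-tA_i}$ have initial velocities $A_iD-DA_i$. The map
$A\mapsto AD-DA$ is injective on antisymmetric matrices, and $|A_1|=|A_2|$, so
the two curves leave $D$ in different directions. \qedns

Together with Theorem \ref{main}, this completes the proof of the result of
\cite{GJS}.

\begin{cor}[{cf.\ \cite[Corollaries 3.19 and 3.21]{GJS}}]\label{typeII}
For $p\leq4$, no minimal pair is geodesically antipodal, and Type II
non-uniqueness does not occur. For $p\geq11$, it occurs between two matrices
that each have $p$ distinct eigenvalues.
\end{cor}

\section{The sharp dimension, distances in Grassmannians, and the half-angle
relation}\label{sec:sharp}

The next theorem, proven in Section \ref{sec:sharpproofs}, closes the gap
between $4$ and $11$. In particular it answers Question 4.5 of \cite{GJS} for
all $p$.

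\begin{thm}\label{sharp}
If $p\leq9$, every $Q\in\Cut$ is reducible. If $p\geq10$, some involution of
level $2$ is not reducible. Hence Type II non-uniqueness occurs in $\sympp$ if
and only if $p\geq10$.
\end{thm}

For this we do use principal angles. Let $W,Z\subset\bfr^p$ have dimensions
$1\leq m\leq n$. The singular value decomposition provides orthonormal bases
$\{w_i\}$ of $W$ and $\{z_j\}$ of $Z$ with
$w_i^Tz_j=\delta_{ij}\cos\phi_i$. The numbers
$\phi_1,\dots,\phi_m\in[0,\pi/2]$ are the {\em principal angles}. When $m=n$,
the Grassmannian distance is $\dgr(W,Z)=(\sum\phi_i^2)^{1/2}$.

\begin{prop}[{cf.\ \cite[Propositions 4.9 and 4.10]{GJS}}]\label{half}
The product $R_WR_Z$ is the orthogonal direct sum of a planar rotation through
$2\phi_i$ for each $\phi_i\neq0$, the map $-1$ on a subspace of dimension
$n-m$, and an identity map. In particular, if $m$ and $n$ are even,
\begin{equation}\label{halfdist}
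d(R_W,R_Z)^2=4\sum_{i=1}^m\phi_i^2+\frac{n-m}{2}\,\pi^2 .
\end{equation}
\end{prop}

\pf The spaces ${\rm span}\{w_i,z_i\}$ for $i\leq m$,
${\rm span}\{z_j:j>m\}$, and $(W+Z)^\perp$ are mutually orthogonal, span
$\bfr^p$, and are invariant under $R_W$ and $R_Z$. If $\phi_i\neq0$, then on
${\rm span}\{w_i,z_i\}$ these maps are reflections in two lines meeting at
angle $\phi_i$, so their product is a rotation through $2\phi_i$. If
$\phi_i=0$, this space is a line on which both maps are $-1$. On the last two
spaces the product is $-1$ and $1$ respectively. \qedns

By \eqref{halfdist}, an involution $R_W$ of level $m$ is reducible by a
sign-change $S_J$ of the same level exactly when
\begin{equation}\label{grass}
\dgr(W,\bfr^J)^2<\frac{m\pi^2}{8}.
\end{equation}
The Grassmannian question of \cite{GJS} asks whether such a $J$ always exists.

\begin{prop}\label{grassprop}
(a) If $p\leq9$ and $m\geq2$ is even, then every $m$-plane $W\subset\bfr^p$
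satisfies \eqref{grass} for some $J$ with $|J|=m$.
(b) If $p\geq10$, there is a $2$-plane $W\subset\bfr^p$ with
$\dgr(W,\bfr^J)\geq\pi/2$ for all $J$ with $|J|=2$.
\end{prop}

\section{Proofs of the sharp results: Proposition \ref{grassprop} and Theorem
\ref{sharp}}\label{sec:sharpproofs}

We represent an $m$-plane $W$ by a $p\times m$ matrix $N$ whose columns are an
orthonormal basis of $W$. For $|J|=m$, let $N_J$ be the submatrix formed by the
rows in $J$. The eigenvalues of $N_JN_J^T$ are the numbers $\cos^2\phi_i$,
where the $\phi_i$ are the principal angles between $W$ and $\bfr^J$.

\subsection{Distance to the coordinate planes}

\begin{lemma}\label{select}
If $p\leq9$, every $2$-plane in $\bfr^p$ makes principal angles
$\phi_1,\phi_2<\pi/2$ with some coordinate $2$-plane such that
$\tan\phi_1\tan\phi_2\leq4$.
\end{lemma}

\pf Let $v_i=(x_i,y_i)$ be the rows of $N$, and put
\[
r_i=x_i^2+y_i^2,\qquad
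\Delta_{ij}=(x_iy_j-y_ix_j)^2=x_i^2y_j^2+y_i^2x_j^2-2(x_iy_i)(x_jy_j).
\]
Since the columns of $N$ are orthonormal, $\sum_j\Delta_{ij}=r_i$ and
$\sum_ir_i=2$. The symmetric matrix $\Delta$ has rank at most $3$ and trace
$0$. Testing it on $(1,\dots,1)$ shows that its largest eigenvalue $\lambda$ is
at least $2/p$. At most two other eigenvalues are nonzero, and they sum to
$-\lambda$. Therefore
\[
\sum_{i,j}\Delta_{ij}^2=\tr\Delta^2\geq\tfrac32\lambda^2\geq\frac{6}{p^2}.
\]
The weights $\Delta_{ij}/2$ are nonnegative with sum $1$, and for $p\leq9$,
\[
\sum_{i,j}\frac{\Delta_{ij}}{2}\,(r_i+r_j+15\Delta_{ij})
=\sum_ir_i^2+\frac{15}{2}\sum_{i,j}\Delta_{ij}^2
\geq\frac4p+\frac{45}{p^2}\geq1 .
\]
So there are $i,j$ with $\Delta_{ij}>0$ and $r_i+r_j+15\Delta_{ij}\geq1$. For
$J=\{i,j\}$, the numbers $\cos^2\phi_1$ and $\cos^2\phi_2$ have sum $r_i+r_j$
and product $\Delta_{ij}>0$. Hence
\[
\sin^2\phi_1\sin^2\phi_2=1-r_i-r_j+\Delta_{ij}
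\leq16\Delta_{ij}=16\cos^2\phi_1\cos^2\phi_2 ,
\]
as required. \qedns

\begin{lemma}\label{tan}
If $\phi_1,\phi_2\in[0,\pi/2)$ and $\tan\phi_1\tan\phi_2\leq4$, then
$\phi_1^2+\phi_2^2<\pi^2/4$.
\end{lemma}

\pf Suppose not. Scaling both angles down, we may assume that
$\phi_1=\pi a/2$ and $\phi_2=\pi b/2$, with $a,b>0$ and $a^2+b^2=1$. Let
$c=\sum_{n=3,5,\dots}n^{-2}=\pi^2/8-1$. Euler's partial-fraction expansion of
the tangent gives
\[
\tan\frac{\pi a}{2}=\frac{4a}{\pi}\sum_{n=1,3,5,\dots}\frac1{n^2-a^2}
>\frac{4a}{\pi}\Big(\frac1{b^2}+c\Big),
\]
and the same holds with $a$ and $b$ interchanged. Multiplying,
\[
\tan\phi_1\tan\phi_2>\frac{16\,(1+ca^2)(1+cb^2)}{\pi^2ab}
>\frac{16\,(1+c)}{\pi^2ab}=\frac{2}{ab}\geq4,
\]
a contradiction. \qedns

\pfof{Proposition \ref{grassprop}} (a) Lemmas \ref{select} and \ref{tan} give
the case $m=2$. Let $m\geq4$. By the Cauchy--Binet formula,
$\sum_J(\det N_J)^2=1$, and this sum has at most $\binom94=126$ terms. So for
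some $J$,
\[
\frac1{126}\leq(\det N_J)^2=\prod_i\cos^2\phi_i\leq e^{-\dgr(W,\bfr^J)^2}.
\]
Finally, $\log126<4.9<\pi^2/2\leq m\pi^2/8$.

(b) Traverse a regular pentagon twice: let the $j$th row of $N$ be
$\frac1{\sqrt5}(\cos\frac{2\pi j}{5},\sin\frac{2\pi j}{5})$ for $j\leq10$, and
zero for $j>10$. The columns of $N$ are orthonormal. If $N_J$ is singular, one
principal angle is $\pi/2$ and we are done. Otherwise $N_JN_J^T$ has
eigenvalues $(1\pm\cos\alpha)/5$, with $\alpha=36^\circ$ or $72^\circ$. The
numbers $\cos2\phi_i$ are then $(-3\pm2\cos\alpha)/5$, which gives the
following bounds.
\[
\begin{array}{c|c|c}
\alpha&\cos2\phi_1&\cos2\phi_2\\ \hline
36^\circ&-0.276\ldots<\cos105^\circ&-0.923\ldots<\cos150^\circ\\
72^\circ&-0.476\ldots<\cos118^\circ&-0.723\ldots<\cos136^\circ
\end{array}
\]
(The four cosines on the right of the inequalities are $-0.258\ldots$,
$-0.866\ldots$, $-0.469\ldots$ and $-0.719\ldots$.) Both $105^2+150^2=33525$
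and $118^2+136^2=32420$ exceed $180^2=32400$. Hence
$4(\phi_1^2+\phi_2^2)>\pi^2$ in each case. \qedns

\subsection{From involutions to the whole cut-locus}

\begin{lemma}\label{leveltwo}
If every involution of level $2$ in $\Sop$ is reducible, then so is every
$Q\in\Cut$.
\end{lemma}

\pf Splitting off one block of angle $\pi$ from the normal form, write
$Q=e^AR$. Here $R$ is an involution of level $2$, and $A$ is antisymmetric with
$RAR=A$ and $d(Q,I)^2=|A|^2+\pi^2$. Choose $S\in\Ip$ with $d(R,S)<\pi$. By
\eqref{cut}, $SR$ has a unique minimal logarithm $B$, and $|B|<\pi$.
Conjugation by $R$ inverts $SR$, so uniqueness gives $RBR=-B$. Since this
conjugation preserves the inner product, $\langle A,B\rangle=0$.

Put $H(t)=A+t(B-A)$. The path $e^{H(t)}$ has velocity
\[
\int_0^1e^{sH(t)}(B-A)\,e^{(1-s)H(t)}\,ds,
\]
whose norm is at most $|B-A|$. Thus $d(e^A,e^B)\leq|B-A|$, and
\[
d(Q,S)^2=d(e^AR,e^BR)^2\leq|A|^2+|B|^2<|A|^2+\pi^2=d(Q,I)^2 .
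\]
So $Q$ is reducible. \qedns

\pfof{Theorem \ref{sharp}} For $p\leq9$, Proposition \ref{grassprop}(a) and
\eqref{halfdist} show that every involution of level $2$ is reducible, and
Lemma \ref{leveltwo} applies. For $p\geq10$, take $W$ as in Proposition
\ref{grassprop}(b). By \eqref{halfdist}, $d(R_W,S_J)\geq\pi=d(R_W,I)$ both for
$|J|=2$ and for even $|J|\geq4$, so $R_W$ is not reducible. The last assertion
of the theorem now follows from Proposition \ref{transfer}. \qedns

\begin{thebibliography}{99}

\bibitem{BF}
J.~J. Benedetto, M.~Fickus, Finite normalized tight frames,
{\em Adv. Comput. Math.} 18 (2003) 357--385.

\bibitem{DRVW}
A.~Deshpande, L.~Rademacher, S.~Vempala, G.~Wang, Matrix approximation and
projective clustering via volume sampling, {\em Theory Comput.} 2 (2006)
225--247.

\bibitem{GTZ}
S.~A. Goreinov, E.~E. Tyrtyshnikov, N.~L. Zamarashkin, A theory of
pseudoskeleton approximations, {\em Linear Algebra Appl.} 261 (1997) 1--21.

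\bibitem{GJS}
D.~Groisser, S.~Jung, A.~Schwartzman, Uniqueness questions in a
scaling-rotation geometry on the space of symmetric positive-definite matrices,
arXiv:1702.03237 (2017). All references to it here are to the arXiv text.

\bibitem{Jordan}
C.~Jordan, Essai sur la g\'eom\'etrie \`a $n$ dimensions,
{\em Bull. Soc. Math. France} 3 (1875) 103--174.

\bibitem{JSG2015}
S.~Jung, A.~Schwartzman, D.~Groisser, Scaling-rotation distance and
interpolation of symmetric positive-definite matrices,
{\em SIAM J. Matrix Anal. Appl.} 36 (2015) 1180--1201.

\bibitem{Kahan}
W.~Kahan, Is there a small skew Cayley transform with zero diagonal?,
{\em Linear Algebra Appl.} 417 (2006) 335--341.

\bibitem{LO}
H.~Liebeck, A.~Osborne, The generation of all rational orthogonal matrices,
{\em Amer. Math. Monthly} 98 (1991) 131--133.

\bibitem{MT}
T.~Mitamura, A.~Tanaka, Minimum upper bound of the Cayley transform of an
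orthogonal matrix multiplied by signed permutation matrices,
{\em Linear Algebra Appl.} 659 (2023) 24--32.

\bibitem{ODorney}
E.~O'Dorney, Minimizing the Cayley transform of an orthogonal matrix by
multiplying by signature matrices, {\em Linear Algebra Appl.} 448 (2014)
97--103.

\bibitem{Schwartzman2006}
A.~Schwartzman, Random ellipsoids and false discovery rates: statistics for
diffusion tensor imaging data, Ph.D. thesis, Stanford University (2006).

\bibitem{SP}
R.~Sengupta, M.~Pautov, On the submatrices with the best-bounded inverses,
arXiv:2604.05944 (2026).

\end{thebibliography}
\end{document}
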